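\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{question}[defin]{Question}
\newtheorem{claim}{Claim}[defin]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The Amalgamation Property for nilpotent and polycyclic actions on ordered abelian groups}
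\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that ordered abelian groups with an action of a fixed nilpotent group have the Amalgamation Property, and determine exactly for which virtually polycyclic groups the same is true. This extends the theorem of Dobrowolski and Mennuni on a single automorphism, and yields new theories which are $\mathsf{NIP}$ in positive logic. We also show that amalgamation fails for every non-amenable left-orderable group.

As a byproduct, we characterise the virtually polycyclic groups whose group semiring has common multiples. The Heisenberg group is one of them, which answers a question of Tao.
\end{abstract}

\tableofcontents
\bigskip

Anybody asked whether $3/7$ is larger than $2/5$ knows what to do: look for a common denominator. This paper is about the same recipe, in a setting where denominators are sums of automorphisms of an ordered abelian group (an \emph{oag}, for short). Such sums need not commute, so multiplying them together no longer does the job.

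Fix a group $G$, and call \emph{$G$-oag} an oag on which $G$ acts by order-preserving automorphisms. An example is the value group of a valued field acted upon by $G$. We ask for which $G$ these structures have the \emph{Amalgamation Property} (AP): given equivariant embeddings $B\leftarrow A\to C$ of $G$-oags, can $B$ and $C$ be equivariantly embedded in a single $G$-oag, compatibly over $A$?

Two degenerate versions of the question have a positive answer, namely the one for oags with no action~\cite{Pierce}, and the one for actions on linear orders with no addition~\cite{Lipparini}. The case $G=\Z$ is the main theorem of Dobrowolski and Mennuni~\cite{DM}, who also gave a counterexample for the free group of rank two. Their proof goes through an Intermediate Value Property, and depends on real polynomials in one variable splitting into factors of degree at most two. Amalgamation of valued fields with one automorphism has since been studied in~\cite{DGM}, but we are not aware of an answer to our question even for $G=\Z^2$. Our first result covers much more than this case.

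\begin{alphthm}[Corollary~\ref{co:nilp}]\label{A}
If $G$ is locally nilpotent, then $G$-oags have the AP. In particular, so do oags with any fixed number, finite or infinite, of commuting automorphisms.
\end{alphthm}

Nilpotence is not necessary, and being virtually abelian is not sufficient. For virtually polycyclic groups we locate the dividing line. Since automorphism groups of linear orders are left-orderable, every action of $G$ on an oag factors through the largest left-orderable quotient of $G$, so assuming left-orderability costs nothing.

\begin{alphthm}[Theorems~\ref{thm:amenable} and~\ref{thm:main}]\label{B}
Let $G$ be a left-orderable group.
\begin{enumerate}
\item If $G$ is virtually polycyclic, then $G$-oags have the AP if and only if $G$ is isomorphic to a subgroup of some $\GL_n(\Q)$ whose elements have only positive real eigenvalues.
\item If $G$ is not amenable, then $G$-oags do not have the AP.
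\end{enumerate}
\end{alphthm}

For instance, for $G=\Z^n\rtimes_T\Z$ the AP holds precisely when all eigenvalues of $T$ are real and positive.

Let us return to denominators. Write $\Z[G]^+$ for the set of non-zero elements of the group ring with non-negative coefficients, and call it \emph{Ore} iff any two of its elements $s,t$ satisfy $us=vt$ for some $u,v\in\Z[G]^+$. In Subsection~\ref{sec:build} we show that this condition implies the AP. The argument is short and independent of Sections~\ref{sec:char} to~\ref{sec:ore}. Since abelian groups satisfy the condition trivially, it already proves the second sentence of Theorem~\ref{A}.

For non-abelian groups, the Ore condition is a known problem in its own right. It implies amenability~\cite{Donnelly}, and Fritz~\cite{Fritz} proved that it becomes equivalent to amenability if infinite summable supports are allowed. With finite supports it fails for the free metabelian group of rank two, as shown by Guba~\cite{Guba}. Fritz asks which groups satisfy it, and records in~\cite[Problem~6]{Fritz} Tao's question of whether the discrete Heisenberg group does. Most of our work goes into the following answer.

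\begin{alphthm}[Theorem~\ref{thm:ore} and Corollary~\ref{co:crm}]\label{C}
Let $G$ be virtually polycyclic. Then $\Z[G]^+$ is Ore if and only if the quotient of $G$ by some finite normal subgroup is isomorphic to a group of rational matrices with only positive real eigenvalues. Moreover, $\Z[G]^+$ is Ore for every nilpotent $G$.
\end{alphthm}

The proof is by induction on the Hirsch length. It rests on a local-global principle in the tradition of P\'olya's theorem and of the criterion of Einsiedler and Tuncel~\cite{ET} for a polynomial ideal to contain a polynomial with non-negative coefficients. The local problems come in two kinds, attached to positive characters of $G$ and to affine actions of $G$ on the real line. We solve them in Sections~\ref{sec:char} and~\ref{sec:affine} respectively, and assemble the solutions in Section~\ref{sec:ore}. Section~\ref{sec:AP} contains the applications to amalgamation and the converse statements.

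The motivation of~\cite{DM} came from positive model theory. In Section~\ref{sec:nip} we feed our results into the framework developed there.

\begin{alphthm}[Corollary~\ref{co:nip}]
If $G$ is locally nilpotent, or a polycyclic group of rational matrices with only positive real eigenvalues, then the positive theory of $G$-oags is $\mathsf{NIP}$.
\end{alphthm}

\section{Preliminaries}
We write $\omega$ for the set of non-negative integers. Modules are left modules, and $k$ stands for one of $\Z$, $\Q$, $\R$.

\subsection{Group rings and ordered modules}
\begin{defin}
Let $k[G]^+$ be the set of non-zero elements of $k[G]$ with non-negative coefficients.
\begin{enumerate}
\item We call $k[G]^+$ \emph{Ore} iff for all $s,t\in k[G]^+$ there are $u,v\in k[G]^+$ with $us=vt$.
\item An \emph{ordered $k[G]$-module} is a $k[G]$-module with an oag order whose set of positive elements is stable under $k[G]^+$.
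\item An element of a $k[G]$-module is \emph{$+$-torsion} iff it is killed by an element of $k[G]^+$. A module is \emph{$+$-torsion-free} iff $0$ is its only such element.
\end{enumerate}
\end{defin}
The side on which multiples are taken is immaterial, because of the anti-automorphism $g\mapsto g^{-1}$. Ordered $\Z[G]$-modules are the same as $G$-oags, and ordered modules are $+$-torsion-free.

Recall that an extension of modules $E\subseteq M$ is \emph{essential} iff every non-zero submodule of $M$ intersects $E$ non-trivially, and that every module has an injective essential extension, its \emph{injective hull}. Recall also that the group algebra of a left-orderable group, over any field, has no zero divisors.

\begin{rem}\label{rem:ore}\leavevmode
\begin{enumerate}
\item If $\R[G]^+$ is Ore, so are $\Q[G]^+$ and $\Z[G]^+$. Indeed, if $s,t$ are rational and the supports of $u,v$ are fixed, then $us=vt$ is a rational linear system, whose rational solutions are dense among the real ones.
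\item The Ore condition passes to quotients of $G$, and it holds for $G$ if it holds for all finitely generated subgroups. It also holds for $G$ if it holds for $G/F$, with $F$ finite: lift $u,v$ and multiply them on the left by $\sum_{f\in F}f$.
\item If $k[G]^+$ is Ore, then the $+$-torsion elements of a module form a submodule: if $sx=ty=0$ and $us=vt$, then $us$ kills $x+y$, and $sg^{-1}$ kills $gx$. The quotient by this submodule is $+$-torsion-free. It also follows that essential extensions of $+$-torsion-free modules are $+$-torsion-free.
\end{enumerate}
\end{rem}

\subsection{Groups of positive type}
We use the following standard properties of a virtually polycyclic group, see~\cite[Chapter~1]{Segal}. Its subgroups are finitely generated, those of infinite index have smaller Hirsch length, and the periodic ones are finite. If it is infinite, it has a non-trivial free abelian normal subgroup.

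\begin{fact}[Hall, see~{\cite[Theorem~10.2.7]{Passman}}]\label{fact:hall}
A ring generated by a left Noetherian subring $C$ and a virtually polycyclic group of units normalising $C$ is left Noetherian. In particular, $k[G]$ is left Noetherian if $G$ is virtually polycyclic.
\end{fact}

Say that a matrix has \emph{positive spectrum} iff all of its complex eigenvalues are real and positive.

\begin{defin}\label{def:pos}
A group $G$ is \emph{of positive type} iff it has normal subgroups $1=G_0\le\dots\le G_n=G$ such that each $G_i/G_{i-1}$ is free abelian of finite rank, and conjugation by each $g\in G$ has positive spectrum on it.
\end{defin}

\begin{eg}\label{eg:nilp}
Finitely generated torsion-free nilpotent groups are of positive type, as witnessed by the upper central series.
\end{eg}

\begin{rem}\label{rem:pos}
Let $G$ be of positive type.
\begin{enumerate}
\item Every subgroup of $G$ is of positive type: intersect it with the $G_i$.
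\item If $G\ne1$, then $G$ maps onto $\Z$, so $G=H\rtimes\langle\sigma\rangle$ with $\sigma$ of infinite order. Inductively, $G$ is left-orderable.
\item If $N\le G$ is normal, every $g\in G$ has positive spectrum on the finite-dimensional space $\Hom(N,\R)$. Indeed, this space has an invariant filtration whose factors embed in the spaces $\Hom((N\cap G_i)/(N\cap G_{i-1}),\R)$.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:jordan}
Let $T\in\GL_n(\R)$ have positive spectrum, and let $v\ne0$. By the Jordan normal form, $T^jv=\sum_\lambda\lambda^jp_\lambda(j)$, for positive reals $\lambda$ and vector-valued polynomials $p_\lambda$. Hence $T^jv/\|T^jv\|$ converges to an eigenvector of $T$ as $j\to+\infty$, and if $\{T^jv:j\in\Z\}$ is bounded then $Tv=v$.
\end{rem}

\begin{lemma}\label{lemma:tri}
Let $\Gamma\le\GL_n(\R)$ be virtually solvable and generated by matrices with positive spectrum. In a suitable basis of $\R^n$, all elements of $\Gamma$ are upper triangular with positive diagonal.
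\end{lemma}
\begin{proof}
If $T$ has positive spectrum and $f$ is a polynomial function on matrices, then $f(T^j)$ is a linear combination of functions $j^m\lambda^j$ with $\lambda>0$. So it vanishes either for all $j\in\Z$ or for finitely many, and $\langle T\rangle$ is Zariski irreducible. Therefore the Zariski closure of $\Gamma$ in $\GL_n(\mathbb C)$ is connected, hence solvable, and the Lie--Kolchin Theorem provides a common eigenvector. The corresponding character is positive on generators, hence on $\Gamma$, so the eigenvector may be taken real. Divide by the line it spans and use induction on $n$.
\end{proof}

\section{Characters}\label{sec:char}
By a \emph{character} of $G$ we mean a homomorphism $\chi\colon G\to\R_{>0}$. We extend it linearly to $\R[G]$, and write $\R_\chi$ for the associated one-dimensional module. For $s,t\in\R[G]$, consider the left ideal
\[
(s:t)\coloneqq\{v\in\R[G]: vt\in\R[G]s\}.
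\]
If $\R[G]^+$ is Ore and $s,t\in\R[G]^+$, then no character vanishes on $(s:t)$. In this section we verify this consequence directly. Finiteness statements like the one below, and the Artin--Rees argument behind them, go back to Jategaonkar and Donkin~\cite{Jat,Donkin}. We include a proof because we need to keep track of eigenvalues.

\begin{lemma}\label{lemma:ess}
Let $k\in\{\Q,\R\}$, let $G$ be virtually polycyclic, and let $M$ be a finitely generated essential extension of the trivial $k[G]$-module $k$. Then $M$ is finite-dimensional. If $G$ is of positive type, then every $g\in G$ has positive spectrum on $M$.
\end{lemma}
\begin{proof}
We use induction on the Hirsch length. If $G$ is finite, then $M=k$ by Maschke's Theorem. Otherwise, let $A\ne 1$ be a free abelian normal subgroup. If $G$ is of positive type, take as $A$ the first non-trivial $G_i$, so that $G/A$ is of positive type too. Let $\mathfrak a$ be the augmentation ideal of $k[A]$.

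Inside the polynomial ring $k[G][y]$, the subring $\bigoplus_n\mathfrak a^ny^n$ is a finitely generated commutative $k$-algebra normalised by $G$. By Fact~\ref{fact:hall}, the ring $B\coloneqq\bigoplus_n\mathfrak a^nk[G]y^n$ is left Noetherian. The $B$-module $\bigoplus_n\mathfrak a^nMy^n$ is finitely generated, hence so is its submodule $\bigoplus_n(k\cap\mathfrak a^nM)y^n$. The latter is killed by the part of $B$ of positive degree, so it lives in finitely many degrees. Thus $k\cap\mathfrak a^nM=0$ for some $n$, and $\mathfrak a^nM=0$ by essentiality.

Let $M_j\coloneqq\{m\in M:\mathfrak a^jm=0\}$. The inductive hypothesis applies to the $k[G/A]$-module $M_1$. Sending $m$ to the map $a_1\otimes\dots\otimes a_j\mapsto a_1\cdots a_jm$ gives a $G$-equivariant embedding
\[
M_{j+1}/M_j\to\Hom_k\bigl((\mathfrak a/\mathfrak a^2)^{\otimes j},M_1\bigr).
\]
Since $\mathfrak a/\mathfrak a^2\cong A\otimes k$ and $M_n=M$, both conclusions follow.
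\end{proof}

\begin{pr}\label{pr:char}
Let $G$ be of positive type and $s,t\in\R[G]^+$. Then no character of $G$ vanishes on $(s:t)$.
\end{pr}
\begin{proof}
Suppose $\chi$ does. Then $\R_\chi$ is a quotient of $\R[G]/(s:t)$, which embeds in $\R[G]/\R[G]s$ via $v\mapsto vt$. Hence some quotient $M$ of $\R[G]/\R[G]s$ contains $\R_\chi$. After dividing by a submodule maximal among those intersecting $\R_\chi$ trivially, we may assume that $\R_\chi\subseteq M$ is essential. By Lemma~\ref{lemma:ess}, applied to $M\otimes\R_{1/\chi}$, and Lemma~\ref{lemma:tri}, the group $G$ acts on $M$ by triangular matrices with positive diagonal. So $s$ acts invertibly on $M$. But $s$ kills the image of $1$, which generates $M\ne0$.
\end{proof}

\section{Affine actions}\label{sec:affine}
An \emph{affine action} of a group is an action on $\R$ of the form $g\beta=\rho(g)\beta+b(g)$, with $\rho(g)>0$. We extend it to $\R\cup\{-\infty\}$ by fixing $-\infty$.

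Throughout this section, $G$ is a group of positive type with a given affine action, and $G_\beta$ denotes the stabiliser of $\beta\in\R$.

\begin{defin}
For $0\ne r=\sum r_gg\in\R[G]$ and $\beta\in\R$, set
\[
\deg_\beta r\coloneqq\max\{g\beta:g\in\supp r\},\qquad
\ini_\beta r\coloneqq\sum_{g\beta=\deg_\beta r}r_gg,
\]
and let $\deg_\beta0\coloneqq-\infty$. We call $r$ \emph{$\beta$-monic} iff $\ini_\beta r\in\R[G_\beta]^+$. In this case $\deg_\beta r=\beta$.
\end{defin}

For $r\ne0$, the map $\beta\mapsto\deg_\beta r$ is an increasing homeomorphism of $\R$, and $\deg_\beta(gr)=g\deg_\beta r$. Since $\R[G]$ has no zero divisors, for $u,r\ne0$ we have
\begin{equation}\label{eq:in}
\ini_\beta(ur)=\ini_\alpha(u)\ini_\beta(r),\qquad\text{where }\alpha=\deg_\beta r.
\end{equation}
Our goal is to find monic elements in $(s:t)$. We will do so by solving linear equations in modules of Hahn series.

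\subsection{Division with remainder}
The next lemma adapts the familiar device of computing standard bases after homogenising. A \emph{simplex} in $\Z^d$ is a set of the form
\[
\Delta(c)\coloneqq\{x\in\Z^d: x_1+\dots+x_d\le c_0,\ x_i\ge-c_i\text{ for }1\le i\le d\},\qquad c\in\Z^{d+1}.
\]
Simplices are finite, their translates are simplices, and every finite set is contained in one. Moreover, $0\in\Delta(c)$ if and only if $c\in\omega^{d+1}$.

Suppose that $\Gamma_0\le\Gamma_1$ are normal subgroups of a polycyclic group $\Gamma$, that $\Gamma/\Gamma_1$ is identified with $\Z^d$, and that $\prec$ is a left-invariant linear order on $\Gamma/\Gamma_0$. The \emph{leading coset} $\lc(r)$ of a non-zero $r\in\R[\Gamma]$ is the largest coset of $\Gamma_0$ meeting $\supp r$, and $\lt(r)$ is the part of $r$ supported on $\lc(r)$. If $J$ is a left ideal and $\Delta$ a simplex, let $J_\Delta$ be the set of those $r\in J$ whose support projects into $\Delta$.

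\begin{lemma}\label{lemma:div}
In this situation there is a finite $\Phi\subseteq J\setminus\{0\}$, all of whose elements have leading coset $\Gamma_0$, with the following property. For every simplex $\Delta$, every non-zero $r\in J_\Delta$ and every $g\in\lc(r)$, we can write
\begin{equation}\label{eq:div}
g^{-1}\lt(r)=\sum_{f\in\Phi,\ gf\in J_\Delta}a_f\lt(f),\qquad a_f\in\R[\Gamma_0].
\end{equation}
\end{lemma}
\begin{proof}
For $c\in\omega^{d+1}$, let $L_c$ consist of $0$ and of the $\lt(f)$ with $f\in J_{\Delta(c)}$ and $\lc(f)=\Gamma_0$. This is a left ideal of $\R[\Gamma_0]$, increasing in each coordinate of $c$. Hence $\bigoplus_cL_cy^c$ is a left ideal of the polynomial ring $\R[\Gamma_0][y_0,\dots,y_d]$. By Fact~\ref{fact:hall} and the Hilbert Basis Theorem, it has finitely many generators $\lt(f_i)y^{c^i}$, with $f_i\in J_{\Delta(c^i)}$ and $\lc(f_i)=\Gamma_0$. Let $\Phi$ be the set of the $f_i$.

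Given $\Delta,r,g$, translating $\Delta$ by the image of $g^{-1}$ yields a simplex $\Delta(c)$ containing $0$, and $g^{-1}\lt(r)\in L_c$. So $g^{-1}\lt(r)$ is an $\R[\Gamma_0]$-combination of the $\lt(f_i)$ with $c^i\le c$ coordinatewise. For such $i$ we have $gf_i\in J_\Delta$.
\end{proof}

Given~\eqref{eq:div}, we call $r'\coloneqq r-\sum_fga_ff$ a \emph{remainder} of $r$. It belongs to $J_\Delta$, and either $r'=0$ or $\lc(r')\prec\lc(r)$.

\begin{defin}
A \emph{valued module} is an $\R[G]$-module $I$ with a map $\deg\colon I\to\R\cup\{-\infty\}$ such that $\deg y=-\infty$ iff $y=0$, and for all $\lambda\in\R$ and $g\in G$
\[
\deg(\lambda y+y')\le\max(\deg y,\deg y'),\qquad\deg(gy)=g\deg y.
\]
Let $J$ be a left ideal of $\R[G]$. A homomorphism $\varphi\colon J\to I$ is \emph{$\beta$-bounded} iff $\deg\varphi(r)\le\deg_\beta r$ for all $r\in J$, and \emph{strictly $\beta$-bounded} iff the inequality is strict for all $r\ne0$.
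\end{defin}
Note that, if $\deg y\le\beta$, then $r\mapsto ry$ is $\beta$-bounded.

In the next two proofs, $K$ is the kernel of the affine action and $N\coloneqq\ker\rho$. Thus $N$ acts by translations, and $N/K$ and $G/N$ are free abelian of finite rank.

\begin{lemma}\label{lemma:bdd}
Every homomorphism $\varphi$ from a left ideal $J$ to a valued module is $\beta$-bounded for some $\beta$.
\end{lemma}
\begin{proof}
For $x,x'\in\R[N]$ we have $\deg_\beta x=\beta+\deg_0x$ and $\deg_0(xx')\le\deg_0x+\deg_0x'$.

\begin{claim}\label{claim:C}
Given $x_1,\dots,x_m\in\R[N]$, there is $C\in\R$ such that every $x\in L\coloneqq\sum_i\R[N]x_i$ can be written as $\sum_ia_ix_i$ with $a_i\in\R[N]$ and $\deg_0a_i\le\deg_0x+C$.
\end{claim}
\begin{proof}[Proof of Claim]
Apply Lemma~\ref{lemma:div} to $L$, with $\Gamma=N$ and $\Gamma_0=\Gamma_1=K$, ordering $N/K$ as a subgroup of $\R$. Iterated remainders of $x$ reach $0$, because their leading cosets decrease inside a finite simplex. This gives $x=\sum_{f\in\Phi}b_ff$ with $\deg_0b_f\le\deg_0x$. Now substitute, for each $f$, a fixed expression in terms of the $x_i$.
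\end{proof}

Apply Lemma~\ref{lemma:div} to $J$, with $\Gamma=G$ and $\Gamma_0=\Gamma_1=N$, ordering $G/N$ by the value of $\rho$, and let $\Phi$ be the resulting set. Let $C$ satisfy Claim~\ref{claim:C} for every subfamily of $(\lt f)_{f\in\Phi}$. Since $\rho<1$ on the support of $f-\lt f$, we can fix $\beta$ so large that, for all $f\in\Phi$,
\begin{equation}\label{eq:large}
\deg\varphi(f)\le\beta-C\qquad\text{and}\qquad\deg_\beta(f-\lt f)\le\beta-C.
\end{equation}
Fix a simplex $\Delta$. We prove $\deg\varphi(r)\le\deg_\beta r$ for non-zero $r\in J_\Delta$ by induction on $\lc(r)$, which ranges in a finite set. Take $g\in\lc(r)$ and put $x\coloneqq g^{-1}\lt r$. In~\eqref{eq:div} we may choose the $a_f$ with $\deg_0a_f\le\deg_0x+C$, and then
\[
\deg_{\beta-C}(ga_f)\le g(\beta+\deg_0x)=\deg_\beta(\lt r)\le\deg_\beta r.
\]
By~\eqref{eq:large}, it follows that $\deg\varphi(ga_ff)\le\deg_\beta r$, and that the remainder
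\[
r'=(r-\lt r)-\sum_fga_f(f-\lt f)
\]
satisfies $\deg_\beta r'\le\deg_\beta r$. Inductively $\deg\varphi(r')\le\deg_\beta r'$, and we conclude because $r=r'+\sum_fga_ff$.
\end{proof}

\begin{lemma}\label{lemma:open}
A strictly $\beta$-bounded homomorphism $\varphi\colon J\to I$ is $\gamma$-bounded for some $\gamma<\beta$.
\end{lemma}
\begin{proof}
Set $gK\prec hK$ iff $g\gamma<h\gamma$ for all $\gamma<\beta$ sufficiently close to $\beta$. This is a left-invariant linear order on $G/K$. Apply Lemma~\ref{lemma:div} with $\Gamma=G$, $\Gamma_0=K$ and $\Gamma_1=N$. Each $f\in\Phi$ has leading coset $K$, so $\deg_\gamma f=\gamma$ for all $\gamma\le\beta$ close to $\beta$, and $\deg\varphi(f)<\beta$. Fix $\gamma<\beta$ such that $\deg_\gamma f=\gamma$ and $\deg\varphi(f)\le\gamma$ for all $f\in\Phi$.

Let $r=r_0\in J_\Delta$ and, as long as $r_j\ne0$, form remainders $r_{j+1}=r_j-\sum_fg_ja_{j,f}f$, with $g_j\in\lc(r_j)\cap\supp r_j$. Both $\deg_\gamma(g_ja_{j,f}f)$ and $\deg\varphi(g_ja_{j,f}f)$ are at most $g_j\gamma\le\deg_\gamma r_j$. By induction,
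\[
\deg_\gamma r_j\le\deg_\gamma r\qquad\text{and}\qquad\deg\varphi(r-r_j)\le\deg_\gamma r.
\]
If some $r_j$ is zero, we are done. Otherwise it suffices to show that $g_j\beta\to-\infty$, since $\deg\varphi(r_j)\le\deg_\beta r_j=g_j\beta$.

If $h\in\supp r_{j+1}\setminus\supp r_j$, then for some $f\in\Phi$ and $h'\in\supp f$ we have
\[
h\beta=g_jh'\beta=g_j\beta-\rho(g_j)(\beta-h'\beta).
\]
As $g_jN\in\Delta$, there are only finitely many possibilities for $\rho(g_j)$, hence for the non-negative number $\rho(g_j)(\beta-h'\beta)$. So each $g_j\beta$ is obtained from an element of the finite set $(\supp r)\beta$ by subtracting an element of a fixed finitely generated submonoid of $\R_{\ge0}$. Only finitely many such numbers lie above any given bound. The cosets $g_jK$ are pairwise distinct, and each is determined by the pair $(\rho(g_j),g_j\beta)$. Hence $g_j\beta\to-\infty$.
\end{proof}

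\subsection{Hahn modules}
Let $\alpha\in\R$, and let $W$ be an injective $\R[G_\alpha]$-module. Write
\[
\R[G]\otimes_{\R[G_\alpha]}W=\bigoplus_{\beta\in\R}W_\beta,
\]
where $W_{g\alpha}\coloneqq g\otimes W$, and $W_\beta\coloneqq0$ for $\beta$ outside the orbit of $\alpha$. Then $gW_\beta=W_{g\beta}$, and each $W_\beta$ is an injective $\R[G_\beta]$-module.

\begin{defin}
The \emph{Hahn module} $I(W)$ consists of those $y\in\prod_\beta W_\beta$ whose support contains no infinite strictly increasing sequence. It is a valued module, with $\deg y\coloneqq\max\supp y$ for $y\ne0$.
\end{defin}

A \emph{ball} is a set $\{y':\deg(y'-y)\le\delta\}$, with $\delta\in\R\cup\{-\infty\}$. Every chain of balls in $I(W)$ has a common point. To find one, in each degree exceeding the radius of some ball in the chain copy the coordinate of the centre of that ball, and put $0$ in all other degrees. This enables an argument modelled on Ingleton's non-Archimedean Hahn--Banach Theorem~\cite{Ingleton}.

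\begin{lemma}\label{lemma:solve}
If $\varphi\colon J\to I(W)$ is $\gamma$-bounded, then there is $y\in I(W)$ with $\deg y\le\gamma$ such that $\varphi(r)=ry$ for all $r\in J$.
\end{lemma}
\begin{proof}
For $y$ of degree at most $\gamma$, let $\varphi_y(r)\coloneqq\varphi(r)-ry$, let $\delta(y)\le\gamma$ be the infimum of those $\beta$ such that $\varphi_y$ is $\beta$-bounded, and let $B_y$ be the ball of centre $y$ and radius $\delta(y)$. If $y'\in B_y$, then $\delta(y')\le\delta(y)$, so $B_{y'}\subseteq B_y$. Since chains of balls have common points, Zorn's Lemma yields a minimal $B_y$. If $\delta(y)=-\infty$, then $\varphi_y=0$ and we are done. Suppose that $\beta\coloneqq\delta(y)$ is finite. By continuity of degrees, $\varphi_y$ is $\beta$-bounded.

For $r\in J$ with $\deg_\beta r\le\beta$, let $\bar r$ be the part of $r$ supported on $G_\beta$. The $\bar r$ form a left ideal of $\R[G_\beta]$. If $\bar r=0$, then $\deg_\beta r<\beta$, so the coordinate $\varphi_y(r)_\beta$ is zero. Therefore $\bar r\mapsto\varphi_y(r)_\beta$ is a well-defined $\R[G_\beta]$-linear map to $W_\beta$. By injectivity, there is $w\in W_\beta$ with $\varphi_y(r)_\beta=\bar rw=(rw)_\beta$ for all such $r$.

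It follows that $\deg\varphi_{y+w}(r)<\beta$ whenever $r\in J$ and $\deg_\beta r=\beta$. Every non-zero $r\in J$ has a left translate of this kind, so $\varphi_{y+w}$ is strictly $\beta$-bounded. By Lemma~\ref{lemma:open}, $\delta(y+w)<\beta$. In particular $w\ne0$, so $y\notin B_{y+w}\subseteq B_y$, against minimality.
\end{proof}

\begin{pr}\label{pr:monic}
Let $\alpha\in\R$ and assume that $\R[G_\alpha]^+$ is Ore. For all $s,t\in\R[G]^+$, the left ideal $J\coloneqq(s:t)$ contains an $\alpha$-monic element.
\end{pr}
\begin{proof}
Let $L\coloneqq\{0\}\cup\{\ini_\alpha r:r\in J,\ \deg_\alpha r=\alpha\}$, a left ideal of $\R[G_\alpha]$. If the conclusion fails, the class of $1$ in $\R[G_\alpha]/L$ is not $+$-torsion. Divide this module by its $+$-torsion and take the injective hull. By Remark~\ref{rem:ore}, we obtain an injective $+$-torsion-free $\R[G_\alpha]$-module $W$ and a non-zero $w\in W$ with $Lw=0$.

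View $w$ as an element of $I(W)$ of degree $\alpha$. The map $r\mapsto rw$ is strictly $\alpha$-bounded on $J$: up to translating we may assume $\deg_\alpha r=\alpha$, and then $(rw)_\alpha=\ini_\alpha(r)w=0$. By Lemmas~\ref{lemma:open} and~\ref{lemma:solve}, there is $y$ with $\deg y<\alpha$ such that $rw=ry$ for all $r\in J$. Thus $z\coloneqq w-y$ is non-zero and killed by $J$.

By definition of $J$, the rule $us+vt\mapsto vz$ defines a homomorphism $\R[G]s+\R[G]t\to I(W)$. By Lemmas~\ref{lemma:bdd} and~\ref{lemma:solve}, there is $x\in I(W)$ with $sx=0$ and $tx=z$. In particular $x\ne0$. Let $\beta\coloneqq\deg x$. The coordinate of $sx$ in degree $\deg_\beta s$ is $\ini_\beta(s)x_\beta$. Since $\ini_\beta s$ is a left translate of an element of $\R[G_\beta]^+$, and $W_\beta$ is $+$-torsion-free, this coordinate is non-zero, a contradiction.
\end{proof}

\section{Common multiples}\label{sec:ore}
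\subsection{Heights}
We now explain why affine actions are the only ones that we need to consider. The next statement is akin to the finite generation criterion of Bieri and Strebel~\cite{BS}, and to Plante's work on actions of polycyclic groups on the line~\cite{Plante}.

Let $G$ act by automorphisms on a join-semilattice $X$. For $e\in X$ and a non-empty finite $F\subseteq G$, write $Fe\coloneqq\bigvee_{g\in F}ge$. Call $e$ \emph{$G$-cofinal} iff every $x\in X$ lies below some $Fe$. A \emph{height} for $G$ consists of an affine action of $G$ with no global fixed point and an equivariant map $h\colon X\to\R\cup\{-\infty\}$, not constantly $-\infty$, such that $h(x\vee y)=\max(h(x),h(y))$. A height is finite on every $G$-cofinal element.

\begin{pr}\label{pr:height}
Let $G$ be of positive type. If $X$ has a $G$-cofinal element $e$ and no maximum, then there is a height for $G$.
\end{pr}
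\begin{proof}
We use induction on the Hirsch length. The assumptions imply $G\ne1$, so there is a surjection $\pi\colon G\to\Z$. Let $H$ be its kernel and $\pi(\sigma)=1$.

If $e$ lies below no $Fe$ with $\max\pi(F)<0$, then $h(x)\coloneqq\inf\{\max\pi(F):x\le Fe\}$ satisfies $h(e)=0$, and is a height for the action $g\beta=\beta+\pi(g)$. The same applies to $-\pi$. So we may assume that $e\le F_-e$ and $e\le F_+e$, where $\pi(F_-)\subseteq[-m,-1]$ and $\pi(F_+)\subseteq[1,m]$. By repeatedly using translates of these two inequalities, we bound every $ge$ by some $Fe$ with $\pi(F)\subseteq[0,m-1]$. After replacing $e$ by $\bigvee_{0\le j<m}\sigma^je$, we may therefore assume that $e$ is $H$-cofinal. Then so is every $\sigma^je$, and by induction there is a height $h$ for $H$.

We will modify $h$ by taking pointwise limits along non-principal ultrafilters. Suppose that the maps $h_j$ preserve joins and are equivariant for affine actions of $H$ which converge to an affine action, and that $h_j(e)$ is bounded. Then $\lim h_j$ preserves joins, is equivariant for the limit action, and is finite at $e$. It does not take the value $+\infty$, because $e$ is $H$-cofinal. The same holds for suprema and upper limits of maps equivariant for a single action, provided that the result is finite at $e$.

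\textbf{Case 1.} The group $H$ acts by translations, $n\beta=\beta+\xi(n)$, with $\xi\ne0$.

Let $\xi_j(n)\coloneqq\xi(\sigma^jn\sigma^{-j})$. The map $x\mapsto(h(\sigma^jx)-h(\sigma^je))/\|\xi_j\|$ is equivariant for translations by $\xi_j/\|\xi_j\|$. By Remarks~\ref{rem:pos} and~\ref{rem:jordan}, passing to a limit as $j\to+\infty$ we may assume that $\xi_1=\lambda\xi$, with $\lambda>0$. Up to inverting $\sigma$, we have $\lambda\ge1$. Put $c_j\coloneqq h(\sigma^je)$. Since $\sigma e\vee\sigma^{-1}e\le Fe$ for some finite $F\subseteq H$, there is $C$ such that
\[
c_{j\pm1}\le c_j+C\lambda^j\qquad\text{for all }j\in\Z.
\]
If $\lambda>1$, then $\lambda^{-j}c_j$ is bounded for $j\ge0$. Extend the action to $G$ by $\sigma\beta\coloneqq\lambda\beta$. Then $x\mapsto\limsup_{j\to+\infty}\lambda^{-j}h(\sigma^jx)$ is a height for $G$.

If $\lambda=1$, then $|c_{j+1}-c_j|\le C$. For $\varepsilon>0$, choose $j=j(\varepsilon)$ maximising $c_j-\varepsilon j^2$, and set $\mu_\varepsilon\coloneqq2\varepsilon j$. Then $c_{j+i}-c_j\le\mu_\varepsilon i+\varepsilon i^2$ for all $i\in\Z$, and taking $i=\pm1$ gives $|\mu_\varepsilon|\le C+\varepsilon$. Replace $h$ by a limit, as $\varepsilon\to0$, of the maps $x\mapsto h(\sigma^{j(\varepsilon)}x)-c_{j(\varepsilon)}$, and let $\mu\coloneqq\lim\mu_\varepsilon$. Now $h(e)=0$ and $h(\sigma^ie)\le\mu i$ for all $i$. Extend the action to $G$ by $\sigma\beta\coloneqq\beta+\mu$. Then $x\mapsto\sup_{i\in\Z}(h(\sigma^ix)-\mu i)$ is a height for $G$.

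\textbf{Case 2.} The group $H$ acts by $n\beta=\rho(n)\beta+b(n)$, with $\rho\ne1$.

\begin{claim}\label{claim:linear}
It is enough to find a join-preserving $h'\colon X\to\R\cup\{-\infty\}$ with $h'(e)\in\R\setminus\{0\}$ and $h'(nx)=\rho(n)h'(x)$ for all $n\in H$.
\end{claim}
\begin{proof}[Proof of Claim]
If $h'(e)>0$, then $\log\max(h',0)$ is a height for $H$ acting by the translations $\log\rho$. If $h'(e)<0$, then $h'$ is negative everywhere by cofinality, and $-\log(-h')$ is a height for the translations $-\log\rho$. Either way, Case~1 applies.
\end{proof}

The affine actions of $H$ with linear part $\rho$ correspond to the elements of the finite-dimensional space $Z$ of maps $b'\colon H\to\R$ with $b'(nn')=b'(n)+\rho(n)b'(n')$. Let $N\coloneqq[H,H]$. If $b'\in Z$ vanishes on $N$, then the corresponding action has abelian image and contains a map with exactly one fixed point $\mu$. This point is then fixed by all of $H$, that is, $b'=(1-\rho)\mu$.

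In particular $\xi\coloneqq b|_N$ is a non-zero element of $\Hom(N,\R)$. It satisfies $\xi(nn'n^{-1})=\rho(n)\xi(n')$ for $n\in H$, so it is a common eigenvector of $H$. By Remark~\ref{rem:pos} and Lemma~\ref{lemma:tri}, the action of $G$ on $\Hom(N,\R)$ is triangularisable. Hence $\rho$ extends to a character of $G$, and is invariant under conjugation by $\sigma$.

Therefore $x\mapsto h(\sigma^jx)-h(\sigma^je)$ is equivariant for the action given by some $b_j\in Z$, whose restriction to $N$ is $\xi_j(n)\coloneqq\xi(\sigma^jn\sigma^{-j})$. Divide by $\|b_j\|$ and pass to a limit as $j\to+\infty$. Renaming, we obtain a non-zero $b\in Z$ and a join-preserving $h$, equivariant for the corresponding action, with $h(e)=0$. By Remark~\ref{rem:jordan}, there is $\lambda>0$ such that $b(\sigma n\sigma^{-1})=\lambda b(n)$ for all $n\in N$.

If this action has a global fixed point $\mu$, then $\mu\ne0$ because $b\ne0$, and Claim~\ref{claim:linear} applies to $h-\mu$. Assume that it has none. The map $n\mapsto b(\sigma n\sigma^{-1})-\lambda b(n)$ belongs to $Z$ and vanishes on $N$, so it equals $(1-\rho)\mu$ for some $\mu$. This says exactly that $\sigma\beta\coloneqq\lambda\beta+\mu$ extends the action to $G$. The maps $h_j(x)\coloneqq\sigma^{-j}h(\sigma^jx)$, for $j\in\Z$, are $H$-equivariant, and $h_j(\sigma x)=\sigma h_{j+1}(x)$. If the $h_j(e)$ are bounded above, then $\sup_jh_j$ is a height for $G$. Otherwise, Claim~\ref{claim:linear} applies to a limit of the maps $h_j/h_j(e)$ along a sequence with $h_j(e)\to+\infty$.
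\end{proof}

\subsection{From local to global}
By a \emph{cone} we mean a subset of $\R[G]$ containing $0$ and $1$, and closed under addition and under left multiplication by $\R[G]^+$. The second half of the following proof is a fixed ray argument in the style of Conze and Guivarc'h~\cite{CG}.

\begin{thm}\label{thm:lg}
Let $G$ be of positive type and let $P\subseteq\R[G]$ be a cone. Assume that
\begin{enumerate}
\item[(a)] every character of $G$ takes a negative value on $P$, and
\item[(b)] for every affine action of $G$ with no global fixed point and every $\alpha\in\R$, the set $-P$ contains an $\alpha$-monic element.
\end{enumerate}
Then $-1\in P$.
\end{thm}
\begin{proof}
Preorder $\R[G]^+$ by $u\preceq v$ iff $cv-u\in P$ for some real $c>0$. The associated poset $X$ is a join-semilattice, with join induced by the sum, and $G$ acts on it by left multiplication. Each $u$ is the join of the elements of its support, so $1$ is $G$-cofinal.

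\begin{claim}
The semilattice $X$ has a maximum.
\end{claim}
\begin{proof}[Proof of Claim]
Otherwise, let $h$ be given by Proposition~\ref{pr:height} and set $\alpha\coloneqq h(1)$, so that $h(u)=\deg_\alpha u$ for $u\in\R[G]^+$. Take an $\alpha$-monic $r\in-P$, and write $r=\ini_\alpha r+q$, with $\deg_\alpha q<\alpha$. As $\alpha$ is not a global fixed point, there is $v\in\R[G]^+$ with $\deg_\alpha v<\alpha$ such that $v+q$ has non-negative coefficients. Then $v-\ini_\alpha r=(v+q)-r\in P$, whence $\alpha=h(\ini_\alpha r)\le h(v)<\alpha$.
\end{proof}

Let $u\in\R[G]^+$ represent the maximum. For every $r\in\R[G]$ there is then $c>0$ with $cu\pm r\in P$. Suppose that $-1\notin P$. Then $-u\notin P$, so $r\mapsto\inf\{c\in\R:cu-r\in P\}$ is a finite sublinear functional with value $1$ at $u$. By the Hahn--Banach Theorem, the set $\Omega$ of linear maps $\ell\colon\R[G]\to\R$ with $\ell(P)\ge0$ and $\ell(u)=1$ is non-empty. It is convex, and compact for pointwise convergence. Each $gu$ also represents the maximum of $X$, so $\ell(gu)>0$ for $\ell\in\Omega$. Hence $\ell^g(r)\coloneqq\ell(gr)/\ell(gu)$ defines a continuous map $\ell\mapsto\ell^g$ from $\Omega$ to itself.

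\begin{claim}
For every subgroup $\Gamma\le G$, there are $\ell\in\Omega$ and a character $\chi$ of $\Gamma$ such that $\ell(gr)=\chi(g)\ell(r)$ for all $g\in\Gamma$ and $r\in\R[G]$.
\end{claim}
\begin{proof}[Proof of Claim]
This is clear for $\Gamma=1$. Otherwise write $\Gamma=H\rtimes\langle\sigma\rangle$ and, by induction on the Hirsch length, take $\ell,\chi$ as required for $H$. Then $\ell^{\sigma^j}$ also works for $H$, with character $\chi_j(n)\coloneqq\chi(\sigma^jn\sigma^{-j})$. For each $n\in H$, the numbers $\chi_j(n)^{\pm1}=\ell^{\sigma^j}(n^{\pm1}u)$ are bounded, by compactness of $\Omega$. So $\{\log\chi_j:j\in\Z\}$ is bounded in $\Hom(H,\R)$, and $\chi_1=\chi$ by Remarks~\ref{rem:pos} and~\ref{rem:jordan}. Thus the non-empty compact convex set of elements of $\Omega$ which work for $H$ and $\chi$ is stable under $\ell\mapsto\ell^\sigma$. A fixed point, given by the Schauder--Tychonoff Theorem, works for $\Gamma$.
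\end{proof}

For $\Gamma=G$ we obtain $\ell=\ell(1)\chi$, with $\ell(1)>0$. So $\chi(P)\ge0$, contradicting~(a).
\end{proof}

\begin{thm}\label{thm:ore}
If $G$ is of positive type, or locally nilpotent, then $\R[G]^+$, $\Q[G]^+$ and $\Z[G]^+$ are Ore.
\end{thm}
\begin{proof}
A finitely generated nilpotent group has a finite normal subgroup with torsion-free quotient. By Remark~\ref{rem:ore} and Example~\ref{eg:nilp}, it is therefore enough to deal with $\R[G]^+$, for $G$ of positive type. We use induction on the Hirsch length, the case $G=1$ being obvious. In an affine action with no global fixed point all orbits are infinite, so the inductive hypothesis applies to all stabilisers. Fix $s,t\in\R[G]^+$, and write $S\coloneqq\R[G]^+\cup\{0\}$.

By Propositions~\ref{pr:char} and~\ref{pr:monic}, the cone $S+(s:t)$ satisfies the assumptions of Theorem~\ref{thm:lg}, so it contains $-1$. Hence $(s:t)$ meets $1+S$. In other words,
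\[
vt=us\qquad\text{for some }v\in\R[G]^+\text{ and }u\in\R[G]\setminus\{0\}.
\]
To correct the signs of the coefficients of $u$, we apply Theorem~\ref{thm:lg} again, to the cone $P\coloneqq S-Su$. Condition~(a) holds because $\chi(u)=\chi(vt)/\chi(s)>0$ for every character $\chi$.

For~(b), fix an action and $\alpha$, and choose $\beta$ with $\deg_\beta s=\alpha$. Pick $g\in\supp\ini_\alpha u$ and $g'\in\supp\ini_\beta s$, and set
\[
u_0\coloneqq g^{-1}\ini_\alpha u\in\R[G_\alpha],\qquad s_0\coloneqq(\ini_\beta s)g'^{-1}\in\R[G_\alpha]^+.
\]
By~\eqref{eq:in}, $u_0s_0=g^{-1}\ini_\beta(vt)g'^{-1}$, so $u_0s_0\in\R[G_\alpha]^+$. By induction there are $a,a'\in\R[G_\alpha]^+$ with $au_0s_0=a's_0$, that is, $au_0=a'$. Then $ag^{-1}u\in-P$ is $\alpha$-monic, proving~(b).

Thus $-1=p-qu$ for some $p,q\in S$, and necessarily $q\ne0$. We conclude that $(1+p)s=qus=(qv)t$.
\end{proof}

\section{The Amalgamation Property}\label{sec:AP}
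\subsection{Building amalgams}\label{sec:build}
As Pierce did for pure oags~\cite{Pierce}, we look for amalgams among the quotients of the algebraic pushout. The Ore condition is what is needed to run the classical maximal cone argument for extending partial orders.

\begin{lemma}\label{lemma:cone}
Assume that $k[G]^+$ is Ore. Let $M$ be a $k[G]$-module, and let $U\subseteq M\setminus\{0\}$ be closed under addition and under multiplication by $k[G]^+$. Then some quotient of $M$ can be made into an ordered $k[G]$-module in which all elements of $U$ have positive image.
\end{lemma}
\begin{proof}
Consider the subsets of $M$ which contain $U\cup\{0\}$, are closed under addition and under multiplication by $k[G]^+$, and are disjoint from $-U$. One of them is $U\cup\{0\}$, and by Zorn's Lemma there is a maximal one, $P$.

Suppose that neither $x$ nor $-x$ is in $P$. By maximality, there are $p,q\in P$ and $s,t\in k[G]^+$ such that $p+sx$ and $q-tx$ lie in $-U$. If $u,v\in k[G]^+$ satisfy $us=vt$, then
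\[
up+vq=u(p+sx)+v(q-tx)\in P\cap-U,
\]
a contradiction. So $P\cup-P=M$, and $P$ induces an ordered module structure on $M/(P\cap-P)$. Finally, $U\subseteq P\setminus(-P)$.
\end{proof}

\begin{thm}\label{thm:ap}
If $k[G]^+$ is Ore, then ordered $k[G]$-modules have the AP.
\end{thm}
\begin{proof}
Given $A\subseteq B,C$, let $M\coloneqq(B\oplus C)/\{(a,-a):a\in A\}$, and let $U$ be the image in $M$ of the set of pairs $(b,c)\ne(0,0)$ with $b,c\ge0$. No such pair has the form $(a,-a)$, so $0\notin U$. Let $D$ be given by Lemma~\ref{lemma:cone}. The natural maps $B\to D$ and $C\to D$ agree on $A$ and send positive elements to positive elements, so they are embeddings.
\end{proof}

Together with Theorem~\ref{thm:ore}, this gives the following.

\begin{co}\label{co:nilp}
If $G$ is locally nilpotent or of positive type, then $G$-oags have the AP. So do ordered $\Q$-vector spaces, and ordered $\R$-vector spaces, with an action of $G$ by automorphisms.
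\end{co}

\subsection{Obstructions}
The counterexample for the free group in~\cite[Section~5]{DM} perturbs the unique solution of an equation by an infinitesimal. The next lemma turns this idea into a general necessary condition.

\begin{lemma}\label{lemma:ext}
Let $G$ be left-orderable, and assume that $G$-oags have the AP. Let $E$ be a $G$-oag and $M\supseteq E$ a $\Z[G]$-module. Then there is a module homomorphism from $M$ to a $G$-oag which is injective on $E$.
\end{lemma}
\begin{proof}
Choose a surjection $\pi\colon F\to M$, where $F$ is the free $\Z[G]$-module on a linearly ordered set $Y$. The lexicographical order on the $\Z$-basis $Y\times G$ of $F$ is $G$-invariant, so the sign of the leading coefficient makes $F$ into a $G$-oag. Let $A\coloneqq\pi^{-1}(E)\subseteq F$, and embed $A$ also in the lexicographical product $F\times_{\mathrm{lex}}E$, where the first coordinate dominates, via $a\mapsto(a,\pi(a))$.

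Let $i\colon F\to D$ and $j\colon F\times_{\mathrm{lex}}E\to D$ solve this amalgamation problem. The homomorphism $\delta(x)\coloneqq i(x)-j(x,0)$ satisfies $\delta(a)=j(0,\pi(a))$ for $a\in A$. Hence it vanishes on $\ker\pi$, and the induced map $M\to D$ restricts on $E$ to the injection $e\mapsto j(0,e)$.
\end{proof}

\begin{fact}\label{fact:three}\leavevmode
\begin{enumerate}
\item (Bartholdi--Kielak, \cite[Appendix]{BK}.) If $\mathbb K$ is a field and $\mathbb K[G]$ has no zero divisors, then $G$ is amenable if and only if any two non-zero elements of $\mathbb K[G]$ have a non-zero common left multiple.
\item (Morris, \cite{Morris}.) Every non-trivial finitely generated amenable left-orderable group maps onto $\Z$.
\item (P\'olya, see \cite[Section~2.24]{HLP}.) If $p\in\R[y]$ is positive on $[0,+\infty)$, then $(1+y)^np(y)$ has non-negative coefficients for large $n$.
\end{enumerate}
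\end{fact}

\begin{thm}\label{thm:amenable}
If $G$ is left-orderable and $G$-oags have the AP, then $G$ is amenable.
\end{thm}
\begin{proof}
Otherwise, there are two non-zero elements of $\mathbb F_2[G]$ with no non-zero common left multiple. Lift them to $s,t\in\Z[G]^+$. The equation $us=vt$ has no solution $(u,v)\ne(0,0)$ in $\Z[G]$, as one sees by dividing by the largest possible power of $2$ and reducing modulo $2$. So the free module $E\coloneqq\Z[G]t$, which can be made into a $G$-oag, embeds in $M\coloneqq\Z[G]/\Z[G]s$. But $M$ is generated by a $+$-torsion element, so all of its homomorphisms to $G$-oags are zero. This contradicts Lemma~\ref{lemma:ext}.
\end{proof}

\begin{lemma}\label{lemma:ray}
If $\lambda\in\mathbb C\setminus\R_{\ge0}$ is algebraic, then there are a real $c>0$ and a non-zero polynomial $q$ with coefficients in $\omega$ such that $q(c\lambda)=0$.
\end{lemma}
\begin{proof}
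If $\lambda<0$, take $c=-1/\lambda$ and $q=1+y$. Otherwise, let $L$ be the number field generated by the real and imaginary parts of $\lambda$, so that $L(\lambda)=L(i)$. The $\Q$-subspace $L\lambda$ lies in none of the finitely many proper subfields of $L(i)$, hence not in their union. So $\Q(c\lambda)=L(i)$ for some $c\in L$, which we may take positive. As $L(i)$ has no real embeddings, the minimal polynomial of $c\lambda$ is positive on $\R$. Apply Fact~\ref{fact:three} and clear denominators.
\end{proof}

\begin{thm}\label{thm:main}
For a left-orderable virtually polycyclic group $G$, the following are equivalent.
\begin{enumerate}
\item The category of $G$-oags has the AP.
\item The group $G$ embeds in some $\GL_n(\Q)$ as a group of matrices with positive spectrum.
\item The group $G$ is of positive type.
\item The set $\Z[G]^+$ is Ore.
\end{enumerate}
\end{thm}
\begin{proof}
We have $3\Rightarrow4$ by Theorem~\ref{thm:ore}, and $4\Rightarrow1$ by Theorem~\ref{thm:ap}.

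For $1\Rightarrow2$, assume $G\ne1$, and let $\widehat\Q$ be the injective hull of the trivial $\Q[G]$-module $\Q$. Let $V$ be a finitely generated submodule of $\widehat\Q$ containing $\Q$. It is finite-dimensional by Lemma~\ref{lemma:ess}.

\begin{claim}\label{claim:spec}
Every $g\in G$ has positive spectrum on $V$.
\end{claim}
\begin{proof}[Proof of Claim]
By Fact~\ref{fact:three}, there is a surjection $\pi\colon G\to\Z$. The complement of $\ker\pi$ generates $G$, so by Lemma~\ref{lemma:tri} we may assume $\pi(g)\ne0$. Suppose that $g$ has an eigenvalue $\lambda\notin\R_{>0}$, and take $c,q$ as in Lemma~\ref{lemma:ray}. Choose a character with $\chi(g)=c$, and let $M\coloneqq V\otimes_\Q\R_\chi$. This module contains the $G$-oag $E\coloneqq\Q\otimes_\Q\R_\chi=\R_\chi$.

Since $c\lambda$ is an eigenvalue of $g$ on $M$, the kernel $M_0$ of $q(g)\in\Z[G]^+$ is a non-zero real subspace of $M$. Every $\Z[G]$-homomorphism from $M$ to a $G$-oag vanishes on $M_0$, hence on the $\R[G]$-submodule $M_1\coloneqq\sum_{h\in G}hM_0$. Now $M_1$ is also a submodule for the untwisted action on $V\otimes_\Q\R$. As a $\Q[G]$-module, the latter is a direct sum of copies of $V$, hence an essential extension of $\Q\otimes_\Q\R$. Therefore $M_1\cap E\ne0$, contradicting Lemma~\ref{lemma:ext}.
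\end{proof}

Choose $V$ such that the kernel $K_V$ of the action on $V$ has least possible Hirsch length. If $V'\supseteq V$ is finitely generated, then $K_V/K_{V'}$ is a finite group of matrices with positive spectrum, hence trivial. So $K_V$ acts trivially on $\widehat\Q$. On the other hand, if $g$ has infinite order, then $g-1$ is not a zero divisor in $\Q[G]$, and injectivity gives $(g-1)\widehat\Q=\widehat\Q\ne0$. Since $G$ is torsion-free, $K_V=1$.

For $2\Rightarrow3$, triangularise $G$ over $\R$ by Lemma~\ref{lemma:tri}. Let $U_i$ be the group of upper unitriangular matrices whose first $i-1$ superdiagonals vanish. The factors of the normal series $G\ge G\cap U_1\ge\dots\ge G\cap U_n=1$ are finitely generated, torsion-free and abelian, and $G$ acts trivially on the top one. Let $g\in G$ have eigenvalues $\lambda_1,\dots,\lambda_n$. It acts on each $U_i/U_{i+1}$ diagonally, with entries of the form $\lambda_a/\lambda_b$. So its action on each of the remaining factors is annihilated by $\prod_{a,b}(y-\lambda_a/\lambda_b)$, a polynomial with rational coefficients and only positive roots.
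\end{proof}

Note that $2\Rightarrow3$ did not use left-orderability. The following therefore completes the proof of Theorem~\ref{C}.

\begin{co}\label{co:crm}
Let $G$ be virtually polycyclic. Then $\Z[G]^+$ is Ore if and only if $G/F$ is of positive type for some finite normal subgroup $F$.
\end{co}
\begin{proof}
Right to left follows from Theorem~\ref{thm:ore} and Remark~\ref{rem:ore}. Conversely, let $F$ be the kernel of the action on $\widehat\Q$. As in the previous proof, $F$ has no elements of infinite order, so it is finite. By Remark~\ref{rem:ore}, $\widehat\Q$ is $+$-torsion-free. Applying Lemma~\ref{lemma:cone} to $U=\Z[G]^+x$, we see that every non-zero $x\in\widehat\Q$ survives in a quotient of $\widehat\Q$ which is a $G$-oag. Hence $G/F$ embeds in a product of automorphism groups of oags, so it is left-orderable. Since $\Z[G/F]^+$ is Ore, Theorem~\ref{thm:main} applies.
\end{proof}

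\begin{eg}
Let $T\in\GL_n(\Z)$. The group $\Z^n\rtimes_T\Z$ is left-orderable and, by Definition~\ref{def:pos} and Remark~\ref{rem:pos}, it is of positive type if and only if $T$ has positive spectrum.
\begin{enumerate}
\item For $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we obtain the Heisenberg group, and for $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ a group of exponential growth. The AP holds for both.
\item For $T=(-1)$ we obtain the Klein bottle group. Thus oags with two automorphisms subject to $\sigma\tau\sigma^{-1}=\tau^{-1}$ do not have the AP, although the acting group contains $\Z^2$ with index two.
\end{enumerate}
\end{eg}

\section{Dependence}\label{sec:nip}
Let $T_G$ be the universal theory of $G$-oags, in the language $\{+,0,-,<\}$ expanded by a function symbol for each $g\in G$. We regard it as a positive theory, and follow the terminology of~\cite[Section~6]{DM}. A positive formula $\varphi(x;y)$ has $\mathsf{IP}$ iff there are a positive $\psi(x;y)$ contradicting it and tuples $(a_i)_{i\in\omega}$, $(b_W)_{W\subseteq\omega}$ in a model such that $\varphi(a_i;b_W)$ holds for $i\in W$ and $\psi(a_i;b_W)$ holds for $i\notin W$. A theory is $\mathsf{NIP}$ iff no positive formula has $\mathsf{IP}$.

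\begin{fact}[{\cite[Subsection~6.3]{DM}}]\label{fact:nip}
Let $T$ be a positive theory with the Joint Continuation Property, in which negations of atomic formulas are equivalent to positive quantifier-free formulas. If substructures of models of $T$ have the AP and no atomic formula has $\mathsf{IP}$, then $T$ is $\mathsf{NIP}$.
\end{fact}

\begin{co}\label{co:nip}
If $G$ is locally nilpotent or of positive type, then $T_G$ is $\mathsf{NIP}$.
\end{co}
\begin{proof}
We check the assumptions of Fact~\ref{fact:nip}, as is done in~\cite{DM} for $G=\Z$. Any two models embed in their lexicographical product, negations of atomic formulas are handled by trichotomy, and the AP is Corollary~\ref{co:nilp}. An atomic formula is equivalent to $f(x)<f'(y)$ or to $f(x)=f'(y)$, for suitable terms $f,f'$. The sets defined by its instances form a chain in the first case, and are pairwise equal or disjoint in the second. In neither case can they cut out all four subsets of a two-element set.
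\end{proof}

Theorem~\ref{B} does not cover all amenable groups, and our proof of Theorem~\ref{thm:ore} relies on group rings being Noetherian. We leave the following open.

\begin{question}
Let $G$ be left-orderable, and suppose that $G$-oags have the AP. Must $\Z[G]^+$ be Ore? Do these properties hold for the Baumslag--Solitar group $\Z[1/2]\rtimes_2\Z$?
\end{question}

\small
\begin{thebibliography}{99}
\bibitem{BK} L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's Theorem}, with an appendix by D.~Kielak, J.~Eur.\ Math.\ Soc.\ 21 (2019), 3191--3197.
\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc.\ London Math.\ Soc.\ 41 (1980), 439--464.
\bibitem{CG} J.-P.~Conze and Y.~Guivarc'h, \emph{Propri\'et\'e de droite fixe et fonctions propres des op\'erateurs de convolution}, in Lecture Notes in Math.\ 404, Springer, 1974.
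\bibitem{DGM} J.~Dobrowolski, F.~Gallinaro and R.~Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, arXiv:2510.06021.
\bibitem{DM} J.~Dobrowolski and R.~Mennuni, \emph{The Amalgamation Property for automorphisms of ordered abelian groups}, arXiv:2209.03944.
\bibitem{Donkin} S.~Donkin, \emph{Locally finite representations of polycyclic-by-finite groups}, Proc.\ London Math.\ Soc.\ 44 (1982), 333--348.
\bibitem{Donnelly} J.~Donnelly, \emph{A partial converse to a theorem of Tamari}, Semigroup Forum 81 (2010), 389--392.
\bibitem{ET} M.~Einsiedler and S.~Tuncel, \emph{When does a polynomial ideal contain a positive polynomial?}, J.~Pure Appl.\ Algebra 164 (2001), 149--152.
\bibitem{Fritz} T.~Fritz, \emph{Amenability of semigroups and common multiples in $\ell^1_+$}, arXiv:2101.10810.
\bibitem{Guba} V.~S.~Guba, \emph{Amenability of semigroups and the Ore condition for semigroup rings}, arXiv:2101.00344.
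\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
\bibitem{Ingleton} A.~W.~Ingleton, \emph{The Hahn--Banach theorem for non-Archimedean valued fields}, Proc.\ Cambridge Philos.\ Soc.\ 48 (1952), 41--45.
\bibitem{Jat} A.~V.~Jategaonkar, \emph{Integral group rings of polycyclic-by-finite groups}, J.~Pure Appl.\ Algebra 4 (1974), 337--343.
\bibitem{Lipparini} P.~Lipparini, results on amalgamation of linear orders with operators, as cited and reproved for group actions in~\cite[Subsection~6.4]{DM}.
\bibitem{Morris} D.~W.~Morris, \emph{Amenable groups that act on the line}, Algebr.\ Geom.\ Topol.\ 6 (2006), 2509--2518.
\bibitem{Passman} D.~S.~Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, 1977.
\bibitem{Pierce} K.~R.~Pierce, \emph{Amalgamating abelian ordered groups}, Pacific J.~Math.\ 43 (1972), 711--723.
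\bibitem{Plante} J.~F.~Plante, \emph{Solvable groups acting on the line}, Trans.\ Amer.\ Math.\ Soc.\ 278 (1983), 401--414.
\bibitem{Segal} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.
\end{thebibliography}
\end{document}
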